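\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ff}{\mathsf f}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}

\title{Resonance-free strips for acoustic resonators of arbitrary shape:\\
density jumps do not trap waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
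\maketitle

\begin{abstract}
We study acoustic scattering in dimension $d\ge2$ by finitely many smooth resonators that have the same wave speed as the background. We prove the nontrapping resolvent estimate and the existence of a resonance-free strip for every shape, every arrangement and every density contrast. Cavities, nested components and rays with infinite-order tangency are allowed. At high frequency, the width of the strip is at least a fixed power of the contrast. The result holds more generally for any smooth wave speed that admits a strictly convex function, and in the plane this is exactly the nontrapping condition. The proof compares the radiation pressures on the two sides of an interface, including at glancing incidence, and then strips layers. We also show that the estimate can fail for $C^{1,\alpha}$ interfaces with $\alpha<1/2$, and we extend it to Maxwell's equations in isorefractive media.
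\end{abstract}

\noindent\textbf{Key words.} Scattering resonance, resonance-free region, transmission problem, high contrast, semiclassical measure, glancing rays

\smallskip
\noindent\textbf{MSC codes.} 35B34, 35P25, 35J05, 35A27, 35Q61

\section{Introduction}
An interface between two fluids of very different densities is an almost perfect mirror for sound. A body enclosed by such an interface rings for a long time. This produces the Minnaert resonance of a bubble \cite{Min,AFGLZ} and, at shorter wavelengths, the Fabry--P\'erot resonances of high-contrast media \cite{LS,ALLSU}. One would like to know whether the lifetimes of a given system stay bounded as the frequency grows, that is, whether there is a strip below the real axis that is free of resonances.

In one dimension the picture is clear. Using propagation matrices, Huang, Li, Liu and Shao \cite{HLLS} identify the resonances of a chain with density ratio $\delta$ and wave-speed ratio $r=v/v_b$ as the zeros of an exponential polynomial, and confine them between two horizontal lines. The nonzero resonances stay away from the real axis for every chain, and in fact for all coefficients of bounded variation \cite{DS,GS}. The reason is that propagation matrices are invertible, so the radiated field controls the field in every layer.

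In higher dimensions, resonance-free strips have been obtained under strong geometric assumptions. For one smooth strictly convex resonator, Cardoso, Popov and Vodev \cite{CPV} proved a strip when $r<1$. Popov and Vodev \cite{PV} showed that there is none when $r>1$, because of total internal reflection; see also \cite{Gal}. Moiola and Spence \cite{MS} treat star-shaped Lipschitz resonators when $r^2\le\delta\le1$, and the multiplier results of \cite{GPS,EIMO} need similar monotonicity. For general smooth shapes, Bellassoued \cite{Bel} obtained an exponentially thin resonance-free region. None of these results gives a strip when $r=1$ and $\delta\neq1$, the case in which the contrast is purely one of impedance.

It is therefore natural to ask whether density jumps alone can trap waves. There are two reasons to fear that they can. Waves leaking through different parts of a nonconvex boundary may cancel each other. Also, rays gliding along a curved interface are tangent to it on both sides at once. In this work we show that neither effect destroys the strip, whatever the geometry.

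\subsection{Main results}
We consider a piecewise constant density with smooth interfaces, together with a smooth wave speed.

First, Theorem \ref{thm:main} gives the nontrapping bound $O(|\omega|^{-1})$ for the cutoff resolvent, and a resonance-free strip, whenever the wave speed admits a strictly convex function. A constant speed does. Nothing is assumed about the shape of the interfaces or the size and sign of the jumps. At high frequency the constants are polynomial in the contrast.

Second, we examine the limits of this theorem. The exponent of the polynomial must depend on the geometry (Example \ref{ex:bragg}). Some regularity of the interface is essential, since the bound can fail for $C^{1,\alpha}$ resonators with $\alpha<1/2$ (Theorem \ref{thm:rough}).

Third, Theorem \ref{thm:maxwell} gives a frequency-independent bound for Maxwell's equations when the product of permittivity and permeability is constant, again for all smooth interfaces.

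We use semiclassical measures, following \cite{GL,Burq,GSW}. Their refraction at an interface was studied by Miller \cite{Mil}. For unequal speeds and a convex interface, Gagnon \cite{Gag} applied recursively the fact that two observed rays at an interface point determine the other two. Layer stripping with a convex function is familiar from Carleman estimates and integral geometry \cite{UV,PSUZ}. The main new step is Theorem \ref{thm:pressure}, which replaces the invertibility of the propagation matrix and remains valid at glancing points where the interface is curved.

\subsection{Outlines}
Section \ref{sec:pre} sets up the problem and states the main theorem. Section \ref{sec:int} derives the interface relations. Section \ref{sec:strip} proves the main theorem and discusses its hypotheses. Section \ref{sec:max} treats electromagnetic media. Two longer proofs are placed in the appendices.

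\section{Preliminaries}\label{sec:pre}

\subsection{Model setting}
Let $d\ge2$, and let $B_0\subset\R^d$ be an open ball centered at the origin. Let $\Gamma\subset B_0$ be a compact $C^\infty$ hypersurface without boundary, not necessarily connected. Denote the components of $\R^d\setminus\Gamma$ by $\Omega_0,\dots,\Omega_N$, with $\Omega_0$ unbounded. A \emph{density} is a function $\rho>0$ that is constant on each $\Omega_j$ and equals $1$ on $\Omega_0$. If $\rho_\pm$ are its values on the two sides of $\Gamma$, its \emph{contrast} is
\[
\delta:=\min_\Gamma\min\{\rho_+/\rho_-,\ \rho_-/\rho_+\}\in(0,1].
\]
The wave speed $v>0$ is smooth, with $\supp(v-1)\subset B_0$, and the bulk modulus is $\kappa=\rho v^2$. The acoustic operator
\[
P=-\kappa\,\nabla\cdot\rho^{-1}\nabla
\]
is self-adjoint and nonnegative on $L^2(\R^d,\kappa^{-1}\mathrm dx)$, whose norm we denote by $\|\cdot\|_\kappa$. Its domain consists of the piecewise $H^2$ functions $u$ for which $u$ and $\rho^{-1}\partial_\nu u$ are continuous across $\Gamma$.

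The resolvent $R(\omega)=(P-\omega^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\im\omega>0$ to $\mathbb C$ if $d$ is odd, and to the logarithmic cover if $d$ is even \cite[Chapter 4]{DZ}. Its poles are the \emph{resonances}. We write $R_0(\omega)$ for the resolvent of $-\Delta$.

\begin{hypothesis}\label{hyp}
There is a smooth function $\varphi$ near $\overline{B_0}$ whose Hessian for the metric $g=v^{-2}\mathrm dx^2$ is positive definite.
\end{hypothesis}

This involves neither $\Gamma$ nor $\rho$. If $v\equiv1$, it holds with $\varphi=|x|^2$.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}, and let $\chi\in C_c^\infty(\R^d)$. There are $C,c>0$ and $m\in\mathbb N$, depending only on $\Gamma,v,\chi$, such that the following holds for every density $\rho$.
\begin{enumerate}
\item There is $\omega_0=\omega_0(\rho)$ such that the region $\re\omega\ge\omega_0$, $|\im\omega|\le c\delta^m$ contains no resonance, and in this region
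\begin{equation}\label{eq:main}
\|\chi R(\omega)\chi\|_\kappa\le C\delta^{-m}|\omega|^{-1}.
\end{equation}
\item If $d$ is odd, there is $\gamma=\gamma(\rho)>0$ such that every nonzero resonance satisfies $\im\omega\le-\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $d=2$, Hypothesis \ref{hyp} holds if and only if $g$ has no trapped geodesic \cite{BGL}, \cite[Lemma 2.2]{PSUZ}. A trapped geodesic carries arbitrarily long-lived waves already for $\rho\equiv1$ \cite{Ral}. Thus, in the plane, the classical condition for constant density is enough for every density.
\end{remark}

\subsection{Semiclassical measures}\label{sec:meas}
We refer to \cite{Zw} for the semiclassical calculus. After enlarging $\chi$, we may assume that $0\le\chi\le1$ and that $\chi=1$ near the support of a cutoff $\chi_1$ which equals $1$ near $\overline{B_0}$. Let $B_1\supset\supp\chi$ be an open ball centered at the origin.

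\begin{definition}
A \emph{test sequence} consists of a fixed density $\rho$, a sequence $h\to0^+$, and functions $f=f_h$ supported in $\supp\chi$, such that $u=h^{-1}R(h^{-1})f$ satisfies
\[
\|\chi u\|_\kappa=1,\qquad \|f\|_\kappa\to\ff\le1 .
\]
\end{definition}

Then $(h^2P-1)u=hf$. Constants in $O(\cdot)$ and $o(\cdot)$ as $h\to0$ may depend on $\rho$. Constants denoted by $C$ do not, until the end of Section \ref{sec:proof}. We have
\begin{equation}\label{eq:out}
(1-\chi_1)u=h^{-1}R_0(h^{-1})\big((1-\chi_1)f+h[\Delta,\chi_1]u\big).
\end{equation}
By interior elliptic estimates, the function in parentheses has norm at most $C$. The free resolvent bound now shows that $u$ is bounded in $L^2_{\rm loc}$, with $\|1_{B_1}u\|_\kappa\le C$. By elliptic regularity for the transmission problem, $u$ is locally $O(1)$ in $H^2_h$ on each $\overline{\Omega_j}$.

Put $U=\kappa^{-1/2}u$ and $F=\kappa^{-1/2}f$. Away from $\Gamma$,
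\[
(-h^2v\Delta v-1)U=hF .
\]
This operator is symmetric on $L^2(\mathrm dx)$ and has principal symbol $p=v^2|\xi|^2-1$. Let $S^*=\{p=0\}$, and let $X=\frac12H_p$ be the geodesic vector field.

Passing to a subsequence, let $\mu_j$ be the semiclassical measure of $1_{\Omega_j}U$. Let $\sigma_j$ be the imaginary part of the joint measure of $1_{\Omega_j}F$ and $1_{\Omega_j}U$. Put $\mu=\sum\mu_j$ and $\sigma=\sum\sigma_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sigma}
\sigma_j\ll\mu_j,\qquad \sum_j|\sigma_j|(T^*\R^d)\le C\ff .
\end{equation}
The usual commutator identity gives
\begin{equation}\label{eq:transport}
\int Xa\dd\mu_j=\int a\dd\sigma_j,\qquad a\in C_c^\infty(T^*(\R^d\setminus\Gamma)).
\end{equation}
Finally, \eqref{eq:out} implies that there is no incoming mass \cite[Proposition 3.5]{Burq}, \cite[Section 3]{GSW}:
\begin{equation}\label{eq:noin}
\mu(\{x\notin\overline{B_1},\ x\cdot\xi<0\})=0 .
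\end{equation}

\section{Interface relations}\label{sec:int}
In this section we fix one component of $\Gamma$, still called $\Gamma$. We relate the measures on its two sides.

\subsection{Boundary traces}
Let $(t,y)\in(-t_0,t_0)\times\Gamma$ be normal coordinates for $g$, with dual variables $(\tau,\eta)$. Then
\[
p=\tau^2-e(t,y,\eta),\qquad e=1-|\eta|_t^2,\qquad Xt=\tau,\qquad X\tau=K:=\tfrac12\partial_te .
\]
Here $|\cdot|_t$ is the dual metric on the level set of $t$. Up to sign, $K$ is the second fundamental form in the direction $\eta$. We write $\rho_\pm,\mu_\pm,\sigma_\pm$ for the objects belonging to the side $\pm t>0$. We also put $\Sigma=S^*\cap\{t=0\}$, and let $\pi:\Sigma\to T^*\Gamma$ be the projection. It is two-to-one over $\{e>0\}$, and one-to-one over the glancing set $\{e=0\}$.

Fix a smooth positive measure $\mathrm dy$ on $\Gamma$. Let $L(t)\ge0$ be the divergence-form operator on $L^2(\Gamma,\mathrm dy)$ with principal symbol $|\eta|_t^2$. Set $E(t)=1-h^2L(t)$ and $E_0=E(0)$. In this section and in Appendix \ref{app:trace}, norms and inner products without a subscript are those of $L^2(\Gamma)$. Real symbols are quantized as self-adjoint operators.

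\begin{definition}
A family $w=w_h$ on the collar is \emph{admissible} for $\rho$ if it is $O(1)$ in $H^2_h$ on each side, $w$ and $\rho^{-1}\partial_tw$ are continuous at $t=0$, and $(hD_t)^2w-E(t)w=O(h)$ in $L^2$ on each side. Its traces are $w_0=w(0)$ and $w_1=\rho_\pm^{-1}hD_tw(0\pm)$.
\end{definition}

\begin{proposition}\label{prop:trace}
Let $w$ be admissible.
\begin{enumerate}
\item $\|w_0\|+\|w_1\|=O(h^{-1/3})$.
\item Let $q\in C_c^\infty(T^*\Gamma)$ be real, with support disjoint from $\{e=K=0\}$, and let $Q=\mathrm{Op}_h(q)$. Then $\liminf_{h\to0}\ip{E_0Qw_0}{Qw_0}\ge0$.
\end{enumerate}
\end{proposition}

The proof is deferred to Appendix \ref{app:trace}. The exponent $1/3$ is that of Tataru's trace theorem \cite{Tat}. Spectral cutoffs of $E_0$ at the scale $h^{2/3}$, which we use there, appear for Neumann eigenfunctions in \cite{BHT}.

Write $\mathrm dx=J\dd t\dd y$. In the collar, replace $U,F$ by $J^{1/2}U,J^{1/2}F$, which does not change the measures. Two real symmetric second-order operators with the same principal symbol differ by a potential. So, after changing $F$ by $O(h)$ in $L^2$,
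\begin{equation}\label{eq:system}
hD_tU=:V,\qquad hD_tV=E(t)U+hF\qquad(t\ne0).
\end{equation}
The family $w=(J^{1/2}/v)(0,y)\,u(t,y)$ is admissible, and
\begin{equation}\label{eq:traces}
U(0\pm)=\rho_\pm^{-1/2}w_0,\qquad V(0\pm)=\rho_\pm^{1/2}w_1+O(h^{2/3}).
\end{equation}

\subsection{Comparison of radiation pressures}
We call a function on $S^*$ \emph{tangential} if it is the restriction of a smooth function of $(t,y,\eta)$. Note that $\tau^2=e$ is tangential. All test functions in this subsection have compact support over the collar.

\begin{theorem}\label{thm:pressure}
The measures $\mu_\pm$ are supported in $S^*$, and $\mu_\pm(\Sigma\cap\{\tau\neq0\})=0$. Moreover:
\begin{enumerate}
\item For every tangential $a$,
\begin{equation}\label{eq:tan}
\int Xa\dd\mu=\int a\dd\sigma .
\end{equation}
\item There are finite real measures $\nu_\pm$ on $\Sigma$ such that, for every smooth $\psi$,
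\begin{equation}\label{eq:nu}
\int X(\tau\psi)\dd\mu_\pm=\int\tau\psi\dd\sigma_\pm\mp\int\psi\dd\nu_\pm .
\end{equation}
\item Away from $\{e=K=0\}$, the measures $\nu_\pm$ are nonnegative and
\begin{equation}\label{eq:compare}
\delta\,\pi_*\nu_+\le\pi_*\nu_-\le\delta^{-1}\pi_*\nu_+ .
\end{equation}
\item Let $\nu_\pm^\uparrow$ and $\nu_\pm^\downarrow$ be the images under $\pi$ of the restrictions of $\nu_\pm$ to $\{\tau>0\}$ and $\{\tau<0\}$. Then
\begin{equation}\label{eq:energy}
\nu_+^\uparrow+\nu_-^\downarrow=\nu_-^\uparrow+\nu_+^\downarrow .
\end{equation}
\end{enumerate}
\end{theorem}

The measures $\nu_\pm$ are the radiation pressures exerted on the two faces of $\Gamma$. Identity \eqref{eq:energy} is conservation of energy.

\begin{proof}
\textbf{Step 1.} Let $1_\pm$ be the indicator of $\{\pm t>0\}$. The families $1_\pm U$ and $1_\pm V$ are locally bounded in $H_h^{1/4}$, so no mass escapes to infinite frequency. A Dirac mass at $t=0$ with density $hb$ has $H_h^{-1}$ norm $O(h^{1/2})\|b\|$. Hence \eqref{eq:system}, \eqref{eq:traces} and Proposition \ref{prop:trace}(1) give, locally in $H_h^{-1}$,
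\[
hD_t(1_\pm U)=1_\pm V+O(h^{1/6}),\qquad hD_t(1_\pm V)=E(t)1_\pm U+O(h^{1/6}).
\]
It follows that $\mu_\pm$ is supported in $\{\tau^2=e\}$. It also follows that one-sided pairings with tangential operators converge to integrals against $\mu_\pm$ or the joint measure, with each $V$ contributing a factor $\tau$.

\textbf{Step 2.} Let $a(t,y,\eta)$ be real, smooth and compactly supported. Let $A(t)$ be its quantization in $(y,\eta)$, and put
\[
I(t)=\re\ip{AV}{U},\qquad G(t)=\tfrac12\ip{AV}{V}+\tfrac12\re\ip{AEU}{U}.
\]
By \eqref{eq:system},
\begin{align*}
I'&=\re\ip{A'V}{U}+\tfrac12\ip{\tfrac{\ii}{h}[A,E]U}{U}-\im\ip{AF}{U},\\
G'&=\tfrac12\ip{A'V}{V}+\tfrac12\re\ip{(AE)'U}{U}
+\tfrac12\re\ip{\tfrac{\ii}{h}[A,E]U}{V}-\im\ip{AF}{V}.
\end{align*}
Integrate over $\pm t>0$. Since $Xa=\tau\partial_ta+\frac12\{a,e\}$, and $e=\tau^2$ on $S^*$, Step 1 gives
\begin{align}
\int Xa\dd\mu_\pm-\int a\dd\sigma_\pm&=\mp\lim_{h\to0} I(0\pm),\label{eq:I}\\
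\int X(\tau a)\dd\mu_\pm-\int\tau a\dd\sigma_\pm&=\mp\lim_{h\to0} G(0\pm).\label{eq:G}
\end{align}
By \eqref{eq:traces}, $I(0\pm)=\re\ip{A(0)w_1}{w_0}+o(1)$. Adding the two identities \eqref{eq:I} proves (1).

Let $\theta$ be an even cutoff, equal to $1$ near $0$ and nonincreasing on $\R_+$. Take $a=t\,\theta(t/\ell)q(y,\eta)$ in \eqref{eq:G}. Then $G(0\pm)=0$, and letting $\ell\to0$ gives $\int_\Sigma\tau^2q\dd\mu_\pm=0$. Thus $\mu_\pm(\Sigma\cap\{\tau\ne0\})=0$.

\textbf{Step 3.} Let $\Lambda_\pm(\psi)=\pm\big(\int\tau\psi\dd\sigma_\pm-\int X(\tau\psi)\dd\mu_\pm\big)$. By \eqref{eq:transport}, we may replace $\psi$ by $\theta(t/\ell)\psi$. Therefore
\[
\Lambda_\pm(\psi)=\frac1\ell\int|\theta'(t/\ell)|\,\tau^2\psi\dd\mu_\pm
\pm\int\theta(t/\ell)\big(\tau\psi\dd\sigma_\pm-X(\tau\psi)\dd\mu_\pm\big).
\]
As $\ell\to0$, the second term tends to $\mp\int_\Sigma K\psi\dd\mu_\pm$, by Step 2 and \eqref{eq:sigma}. So the first term also converges. Its limit is a nonnegative distribution, hence a measure, and it is supported in $\Sigma$. This proves (2), and shows that $\nu_\pm\ge0$ on $\{\tau\ne0\}$.

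\textbf{Step 4.} Let $q$ be as in Proposition \ref{prop:trace}(2). Apply \eqref{eq:G} with $A=\theta(t/\ell)Q^2$. Using \eqref{eq:traces} and $[Q,E_0]=O(h)$, we find
\[
2\int q^2\dd\nu_\pm=\lim_{h\to0}\Big(\rho_\pm\|Qw_1\|^2+\rho_\pm^{-1}\ip{E_0Qw_0}{Qw_0}\Big).
\]
By Proposition \ref{prop:trace}(2), the last inner product may be replaced by its positive part. Hence $0\le\int q^2\dd\nu_\mp\le\delta^{-1}\int q^2\dd\nu_\pm$. Since $q$ is arbitrary, the measures $\pi_*\nu_\pm$ are nonnegative and satisfy \eqref{eq:compare} away from $\{e=K=0\}$. Together with Step 3 and the injectivity of $\pi$ over $\{e=0\}$, this proves (3).

Finally, let $a$ be tangential and supported in $\{e>0\}$. Comparing \eqref{eq:tan} with \eqref{eq:nu} for $\psi=a/\tau$ gives $\int a\tau^{-1}\dd\nu_+=\int a\tau^{-1}\dd\nu_-$. Since $|\tau|=\sqrt e$, this is (4).
\end{proof}

Since no mass escapes to infinite frequency, the normalization of $u$ gives
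\begin{equation}\label{eq:mass}
\int_{S^*}\chi^2\dd\mu=1 .
\end{equation}

\section{The resonance-free strip}\label{sec:strip}

\subsection{Layer stripping}

\begin{definition}
A quantity attached to test sequences is \emph{controlled} if its absolute value is at most $C\delta^{-m}\ff$, with $C$ and $m$ independent of the density and of the sequence. A point $\zeta\in S^*$ is \emph{good} if it has a fixed neighborhood whose $\mu$-measure is controlled.
\end{definition}

The good points form an open set, and the $\mu$-measure of a compact set of good points is controlled. By \eqref{eq:sigma}, so is the integral of any fixed test function against $\sigma_j$.

\begin{lemma}\label{lem:free}
If a geodesic segment does not meet $\Gamma$ and one of its points is good, then all of its points are good. Every point over $\R^d\setminus B_0$ is good.
\end{lemma}

\begin{proof}
It suffices to treat a short segment. Take flow-box coordinates $(s,z)$, with $X=\partial_s$ and the segment in $\{z=0\}$. Apply \eqref{eq:transport} to $a=\beta(z)\theta(s)$, where $\beta\ge0$ has small support and $\beta(0)=1$. Choose $\theta\in C_c^\infty$ so that $\theta'>0$ at the point in question, and $\theta'\ge0$ except near the good point. This proves the first claim.

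A point over $\R^d\setminus B_0$ is joined, without meeting $\Gamma$, to a point with $x\notin\overline{B_1}$ and $x\cdot\xi\neq0$. If $x\cdot\xi<0$, the latter is good by \eqref{eq:noin}. If $x\cdot\xi>0$, choose a nonincreasing radial cutoff $a$, equal to $1$ near $\overline{B_1}$, with $a'(|x|)<0$. By \eqref{eq:transport}, \eqref{eq:tan} and a partition of unity, $\int Xa\dd\mu=\int a\dd\sigma$. By \eqref{eq:noin}, $Xa\le0$ holds $\mu$-almost everywhere. Since $Xa<0$ at $(x,\xi)$, this point is good.
\end{proof}

\begin{proposition}\label{prop:good}
Under Hypothesis \ref{hyp}, every point of $S^*$ is good.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:free}, the points that are not good form a compact set over $\overline{B_0}$. Let $\varphi$ attain its maximum $\varphi_0$ on this set at $\zeta_0=(x_0,\xi_0)$. Then all points with $\varphi>\varphi_0$ are good.

Along any geodesic through $x_0$, the function $\varphi$ is strictly convex. So at least one of its two halves is \emph{ascending}, meaning that $\varphi>\varphi_0$ on it for small nonzero times. If $X\varphi$ vanishes at $x_0$, both halves are ascending. We show in five cases that $\zeta_0$ is good, which is a contradiction.

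\smallskip\noindent\textbf{Case 1: $x_0\notin\Gamma$.} Apply Lemma \ref{lem:free} to an ascending half of the geodesic through $\zeta_0$.

\smallskip\noindent\textbf{Case 2: $\zeta_0\in\Sigma$ and $\tau\neq0$.} Let $\zeta$ be either of the two points of $\Sigma$ over $\pi(\zeta_0)$. Take flow-box coordinates $(s,z)$ near $\zeta$, with $\Sigma=\{s=0\}$. Let $\beta\ge0$ have small support and equal $1$ near $\zeta$, and let $\theta$ have small support with $\theta(0)=1$. Then \eqref{eq:nu}, with $\tau\psi=\beta(z)\theta(s)$, shows that
\begin{equation}\label{eq:flux}
\int\beta\theta'\dd\mu_\pm\pm\int\beta\tau^{-1}\dd\nu_\pm\quad\text{is controlled.}
\end{equation}
Choose $\theta=1$ near $0$, and choose the side that contains an ascending half of the geodesic through $\zeta$. The first integral is then over a compact set of good points. So the pressure on that side is controlled near $\zeta$.

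Thus, near $\pi(\zeta_0)$, we control one of $\nu_\pm^\uparrow$ and one of $\nu_\pm^\downarrow$. If they belong to the same side, \eqref{eq:compare} controls the other two. If they belong to opposite sides, \eqref{eq:energy} does.

Now use \eqref{eq:flux} at $\zeta_0$ for each side in turn. Take $\theta$ monotone on the half-line of $s$ that corresponds to this side, with $\theta'(0)\ne0$. This controls $\mu_\pm$ near $\zeta_0$.

\smallskip
In the remaining cases, $\zeta_0\in\Sigma$ and $\tau=0$. The next two use tangential escape functions, in the spirit of \cite{MeSj}. By \eqref{eq:tan}, $\zeta_0$ is good if there is a compactly supported tangential function $a$ such that
\begin{equation}\label{eq:escape}
Xa(\zeta_0)>0,\qquad Xa\ge0\ \text{ outside a compact set of good points.}
\end{equation}
Let $\Theta(s)=\exp(-1/s)$ for $s>0$, and $\Theta(s)=0$ for $s\le0$. For small $\iota>0$, define in local coordinates the tangential function
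\[
n_\iota=\big(\iota^2+\tau^2+t^2+|y-y_0|^2+|\eta-\eta_0|^2\big)^{1/2}.
\]
Near $\zeta_0$ we have $|Xn_\iota|\le C_0$, uniformly in $\iota$. Let $\theta_1\ge0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\smallskip\noindent\textbf{Case 3: $X\varphi(\zeta_0)\ne0$.} Suppose that $X\varphi(\zeta_0)>0$. Choose $M>0$ with $MX\varphi\ge C_0+1$ near $\zeta_0$, and put
\[
a=\Theta\big(M(\varphi-\varphi_0)+2\iota-n_\iota\big)\,\theta_1\big((\varphi-\varphi_0)/\iota\big).
\]
Its support lies in $\{n_\iota\le2(M+1)\iota\}$. For small $\iota$, we have $Xa(\zeta_0)>0$, and $Xa\ge0$ where $\varphi\le\varphi_0+\iota$. So \eqref{eq:escape} holds. If $X\varphi(\zeta_0)<0$, choose $M$ with $-MX\varphi\ge C_0+1$ and use $-a$.

\smallskip\noindent\textbf{Case 4: $X\varphi(\zeta_0)=0$ and $K(\zeta_0)=0$.} Let $\Lambda\ge1$ bound $|\partial_t\varphi|$ near $x_0$, and put
\[
T=X\varphi-\tau\partial_t\varphi-\Lambda\sqrt{\tau^2+\iota^2}+2\Lambda\iota .
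\]
This function is tangential, $T(\zeta_0)=\Lambda\iota$, and $X\varphi\ge T-2\Lambda\iota$. Moreover,
\[
|XT-X^2\varphi|\le C|\tau|+2\Lambda|K|,\qquad X^2\varphi>0 .
\]
So $0<c_1\le XT\le c_2$ on a neighborhood $\mathcal V$ of $\zeta_0$, with $\mathcal V,c_1,c_2$ independent of $\iota$. Let $M=2+(C_0+1)/c_1$, and define
\[
G_1=MT-n_\iota,\qquad G_2=\varphi-\varphi_0+\iota-\frac{T^2}{2c_2}+\frac{2\Lambda\iota T}{c_1}.
\]
Both are positive at $\zeta_0$, and $XG_1\ge1$ on $\mathcal V$. Where $G_1>0$ we have $T>0$, and hence
\[
XG_2\ge(T-2\Lambda\iota)-T+2\Lambda\iota=0 .
\]
Fix $\ell>0$ with $\{n_0\le2M\ell\}\Subset\mathcal V$, and put $a=\Theta(G_1)\Theta(G_2)\theta_1(T/\ell)$. Then $a$ is supported in $\mathcal V$, $Xa(\zeta_0)>0$, and $Xa\ge0$ where $T\le\ell$. On the rest of its support,
\[
\varphi-\varphi_0\ge\frac{\ell^2}{2c_2}-\iota-\frac{4\Lambda\iota\ell}{c_1},
\]
which is positive for small $\iota$. So \eqref{eq:escape} holds. No assumption on the order of tangency was needed.

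\smallskip\noindent\textbf{Case 5: $X\varphi(\zeta_0)=0$ and $K(\zeta_0)\neq0$.} This is the case of whispering gallery waves. Reversing $t$ if necessary, assume that $K(\zeta_0)>0$. Since $X\tau=K$, there are coordinates $(\tau,z)$ on $S^*$ near $\zeta_0$ with $Xz=0$ and $z(\zeta_0)=0$. Fix $\ell$ so small that
\[
K>0,\quad t>0,\quad\varphi>\varphi_0\qquad\text{on }\{z=0,\ 0<|\tau|\le2\ell\}.
\]
Let $\theta(\tau)=\theta_1(|\tau|/\ell)$ and $\psi=\beta(z)\theta(\tau)$, where $\beta\ge0$ equals $1$ near $0$. If $\supp\beta$ is small, then $K>0$ on $\supp\psi$, and $\supp(\beta\theta')\subset\{t>0,\ \varphi>\varphi_0\}$. Identity \eqref{eq:nu} becomes
\begin{align}
\int\psi\dd\nu_++\int K\psi\dd\mu_+&=\int\tau\psi\dd\sigma_+-\int K\tau\beta\theta'\dd\mu_+,\label{eq:plus}\\
\int K\psi\dd\mu_-&=\int\tau\psi\dd\sigma_-+\int\psi\dd\nu_- .\label{eq:minus}
\end{align}
The right side of \eqref{eq:plus} is controlled. Both terms on its left side are nonnegative, by Theorem \ref{thm:pressure}(3). So $\nu_+$ and $\mu_+$ are controlled near $\zeta_0$.

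The preimages under $\pi$ of neighborhoods of $\pi(\zeta_0)$ form a neighborhood basis of $\zeta_0$ in $\Sigma$. Hence \eqref{eq:compare} controls $\nu_-$ on a neighborhood of $\zeta_0$. Shrink $\supp\beta$ until $\Sigma\cap\supp\psi$ lies in this neighborhood. Then \eqref{eq:minus} controls $\mu_-$ near $\zeta_0$.
\end{proof}

\subsection{From measures to resonances}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nonzero real resonance gives a compactly supported eigenfunction \cite[Section 4.4]{DZ}. By unique continuation for $\Delta+\omega^2v^{-2}$, it vanishes in $\Omega_0$. Its Cauchy data then vanish on both sides of $\partial\Omega_0$, so it vanishes in the adjacent regions, and by induction everywhere. Thus there is no such resonance.

Put $M(\omega)=|\omega|\,\|\chi R(\omega)\chi\|_\kappa$, and let $M_\infty$ be its upper limit as $\omega\to+\infty$ along the real axis. If $M_\infty>1$, there is a test sequence with $\ff\le1/M_\infty$. Proposition \ref{prop:good} and \eqref{eq:mass} give $1\le C\delta^{-m}\ff$. Hence $M(\omega)\le C\delta^{-m}$ for real $\omega\ge\omega_0(\rho)$.

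To leave the real axis we follow Vodev \cite{Vod}. For $\im\omega>0$,
\begin{align*}
(1-\chi_1)R(\omega)&=R_0(\omega)A(\omega), & A(\omega)&=1-\chi_1+[\Delta,\chi_1]R(\omega),\\
R(\omega)(1-\chi_1)&=A^\sharp(\omega)R_0(\omega), & A^\sharp(\omega)&=1-\chi_1-R(\omega)[\Delta,\chi_1].
\end{align*}
The resolvent identity therefore gives
\[
R(\omega)-R(\omega')=(\omega^2-\omega'^2)R(\omega)\chi_1(2-\chi_1)R(\omega')
+A^\sharp(\omega)\big(R_0(\omega)-R_0(\omega')\big)A(\omega').
\]
After multiplication by $\chi$ on both sides, this identity continues meromorphically.

Take $\omega'=\re\omega\ge\max(\omega_0,2)$ and $|\im\omega|\le1$. With cutoffs on both sides, $R_0(\omega)-R_0(\omega')$ has norm at most $C|\im\omega|/|\omega|$. By interior elliptic estimates and transposition, $A(\omega)\chi$ and $\chi A^\sharp(\omega)$ have norm at most $C(1+M(\omega))$. These constants involve only the region where $P=-\Delta$. So, if $\omega$ is not a pole,
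\[
M(\omega)\le2M(\omega')+C|\im\omega|\,(1+M(\omega))(1+M(\omega')).
\]
For $|\im\omega|\le c\delta^m$ with $c$ small, this yields $M(\omega)\le4M(\omega')+1$. A bounded meromorphic function has no poles, which proves (1).

For odd $d$, the resonances form a discrete subset of $\{\im\omega\le0\}$ that is symmetric under $\omega\mapsto-\bar\omega$. Only finitely many of them lie in $|\re\omega|\le\omega_0$, $\im\omega\ge-1$, and none of these is real and nonzero. This proves (2).
\end{proof}

\subsection{Dependence on geometry and regularity}
The exponent $m$ cannot be chosen independently of $\Gamma$. The reason is the classical Bragg reflector; see \cite{ST} for related radial constructions. It is easily described with the propagation matrices of \cite{HLLS}.

\begin{example}\label{ex:bragg}
Let $v\equiv1$, $\delta\le1/2$, and let $n$ be odd. Let $\Gamma$ consist of the spheres of radii $\ell_1+\dots+\ell_i$, $1\le i\le n$, where the $\ell_i>0$ are rationally independent. Let $\rho$ alternate between $\delta$ and $1$. By Kronecker's theorem, there are $k_j\to\infty$ such that, modulo $2\pi$, we have $k_j\ell_1\to(d-1)\pi/4$ and $k_j\ell_i\to\pi/2$ for $i\ge2$.

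Let $u$ be the regular radial solution at $\omega=k_j-\ii\gamma$, and put $w=|x|^{(d-1)/2}u$. Bessel asymptotics show that, just outside the last sphere and after normalization, $(w,w'/(\ii\omega))^\top$ converges locally uniformly in $\gamma\in\mathbb C$ to
\[
Y(\gamma)=DH(\gamma\ell_n)\cdots DH(\gamma\ell_1)\binom10,\qquad
D=\begin{pmatrix}1&0\\0&\delta^{-1}\end{pmatrix},\quad
H(s)=\begin{pmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{pmatrix}.
\]
Indeed, each quarter-wave layer exchanges the two components, and conjugation by this exchange turns $D^{-1}$ into $\delta D$. The outgoing condition converges to $Y_1=Y_2$.

The ratio $Y_2/Y_1$ vanishes at $\gamma=0$, and for $\gamma>0$ it is at least $\min\{1,\delta^{-n}\tanh(\gamma\ell_1)\}$. So it equals $1$ at some $\gamma_*\in(0,2\delta^n/\ell_1]$. By Hurwitz's theorem, there are resonances $k_j-\ii\gamma_*+o(1)$. Hence $m\ge n$.
\end{example}

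The estimate of \cite{MS} holds for Lipschitz boundaries. In our setting, more regularity is needed.

\begin{theorem}\label{thm:rough}
Let $d\ge2$, $v\equiv1$, $0<\alpha<1/2$ and $0<\rho_b\neq1$. There is a bounded $C^{1,\alpha}$ domain $\Omega$, smooth except at one boundary point, with the following property. If $\rho=\rho_b$ in $\Omega$, $\rho=1$ outside, and $\chi=1$ near $\overline\Omega$, then
\[
\limsup_{\omega\to+\infty}\ \omega\|\chi R(\omega)\chi\|_\kappa=\infty .
\]
\end{theorem}

The proof, given in Appendix \ref{app:rough}, uses standing surface waves on a corrugated interface.

\section{Electromagnetic media}\label{sec:max}
Frequency-explicit bounds for Maxwell's equations are known when the permittivity and permeability are both radially monotone \cite{CMS}, and the resonances of a ball are analyzed in \cite{Wat}. Here we take $d=3$ and $\Gamma$ as before. The permittivity $\varepsilon>0$ is constant on each $\Omega_j$ and equals $1$ on $\Omega_0$, and the permeability is $\varepsilon^{-1}$. Let $\delta$ be the contrast of $\varepsilon$. We consider the outgoing solution of
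\begin{equation}\label{eq:maxwell}
\curl\mathbf E=\ii\omega\varepsilon^{-1}\mathbf H,\qquad
\curl\mathbf H=-\ii\omega\varepsilon\mathbf E+\mathbf J,\qquad \nabla\cdot\mathbf J=0 .
\end{equation}

\begin{theorem}\label{thm:maxwell}
Let $B$ be a ball. There are $C$ and $m$, depending only on $\Gamma$ and $B$, such that for every $\varepsilon$, all $\omega\ge\omega_0(\varepsilon)$ and all divergence-free $\mathbf J\in L^2$ supported in $B$,
\[
\|\varepsilon^{1/2}\mathbf E\|_{L^2(B)}\le C\delta^{-m}\|\varepsilon^{-1/2}\mathbf J\|_{L^2}.
\]
\end{theorem}

\begin{proof}
Put $h=1/\omega$, $U=\varepsilon^{1/2}\mathbf E$ and $F=\ii\varepsilon^{-1/2}\mathbf J$. Away from $\Gamma$ we have $\nabla\cdot\mathbf E=0$, so $(-h^2\Delta-1)U=hF$. Each Cartesian component is outgoing. Take $\chi=1$ on $B$, and define test sequences by $\|\chi U\|_{L^2}=1$ and $\|F\|_{L^2}\to\ff\le1$. Define the measures by summing over the three components.

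As in Section \ref{sec:meas}, $U$ is bounded in $L^2_{\rm loc}$. So is $\mathbf H$, by a local energy estimate. We use Weber's regularity theorem \cite{Web}: a field $\mathbf A$ is piecewise $H^{k+1}$, with local estimates, if $\mathbf A$, $\curl\mathbf A$ and $\nabla\cdot(\varepsilon^{\pm1}\mathbf A)$ are in $L^2$ and the last two are piecewise $H^k$. Applied first to $\mathbf H$ and then to $\mathbf E$, it shows that $\mathbf E$ is piecewise $O(1)$ in $H^2_h$. It remains to verify Theorem \ref{thm:pressure}.

In a collar, let $\mathrm dy$ be the surface measure and $\nu=\partial_t$ the unit normal. Write $\mathbf E$ as a one-form $E_t\dd t+E_T$. The quantities $E_T$, $\varepsilon E_t$ and $\varepsilon(\partial_tE_T-\mathrm d_yE_t)$ are continuous at $t=0$. Hence so is $\varepsilon\partial_tE_T$. The equation $\nabla\cdot\mathbf E=0$ expresses $\partial_t(JE_t)$ through $E_T$ and its tangential derivatives, so this is continuous too.

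Identify $E_T$ with a vector $w^T$ tangent to $\Gamma$, and put $w^N=\varepsilon JE_t$. Then the Cartesian components of $w^T$ are admissible for $\rho=1/\varepsilon$, and $w^N$ is admissible for $\rho=\varepsilon$. In place of \eqref{eq:traces}, we have
\[
U(0\pm)=\varepsilon_\pm^{1/2}w_0^T+\varepsilon_\pm^{-1/2}w_0^N\nu,\qquad
V(0\pm)=\varepsilon_\pm^{-1/2}w_1^T+\varepsilon_\pm^{1/2}w_1^N\nu+O(h^{2/3}).
\]
Multiplication by $\nu$ commutes with our scalar tangential operators up to $O(h)$, and all traces are $O(h^{-1/3})$. So the terms of $I(0\pm)$ and $G(0\pm)$ that mix $w^T$ and $w^N$ are $O(h^{1/3})$. What remains is a sum of four scalar expressions, each of the form treated in Steps 2 and 4.

Thus Theorem \ref{thm:pressure}, \eqref{eq:mass} and Proposition \ref{prop:good} hold. They give $1\le C\delta^{-m}\ff$ for every test sequence, which is the claim.
\end{proof}

The tangential and normal fields see reciprocal contrasts. This echoes the duality between $\delta$ and $1/\delta$ found in one dimension, for $r=1$, in \cite{HLLS}.

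\section{Concluding remarks}
We have shown that no arrangement of smooth density jumps destroys the nontrapping estimate, provided the wave speed is smooth and admits a strictly convex function. Several questions remain open. The proof gives no estimate of $\omega_0(\rho)$, so the polynomial dependence on the contrast is established only at high frequency. We do not know the critical regularity of the interface. For $d\ge3$, we also do not know whether Hypothesis \ref{hyp} can be weakened to the absence of trapped geodesics.

\appendix
\section{Proof of Proposition \ref{prop:trace}}\label{app:trace}
Constants here may depend on $\rho$. Rescale by
\[
t=h^{2/3}s,\qquad W(s)=h^{1/3}w(h^{2/3}s),\qquad Z=h^{-2/3}E_0\le h^{-2/3}.
\]
This preserves the $L^2$ norm. By the $H^2_h$ bound, for each fixed $S$,
\begin{equation}\label{eq:airy}
-W''-ZW=sE'(0)W+O_S(h^{1/3})\quad\text{in }L^2(\{0<|s|<S\};L^2(\Gamma)).
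\end{equation}
The right side is bounded in this space. Also,
\[
w_0=h^{-1/3}W(0),\qquad w_1=-\ii\rho_\pm^{-1}W'(0\pm),\qquad \ip{E_0w_0}{w_0}=\ip{ZW(0)}{W(0)}.
\]

\textbf{Step 1.} Expand in eigenfunctions of $Z$. Each coefficient solves $-W_j''-z_jW_j=G_j$. The numbers $N_j^2=\int_{-1}^1(|W_j|^2+|G_j|^2)\dd s$ satisfy $\sum N_j^2\le C$.

If $z_j\ge-1$, variation of constants on $(0,1)$ and on $(-1,0)$ gives
\[
|W_j(0)|^2+(1+|z_j|)^{-1}|W_j'(0\pm)|^2\le CN_j^2 .
\]
If $z_j=-\gamma^2\le-1$, multiply the equation on each side by $\exp(-\gamma|s|)$ times a fixed cutoff, and integrate by parts. This gives
\[
|\gamma W_j(0)\pm W_j'(0\pm)|\le C\gamma^{-1/2}N_j .
\]
Multiply the two expressions by $\rho_\pm^{-1}$ and add them. The derivatives cancel, by the transmission condition. Hence $\gamma|W_j(0)|+|W_j'(0\pm)|\le C\gamma^{-1/2}N_j$.

Summing over $j$, we get $\|W(0)\|\le C$ and $\|W'(0\pm)\|\le Ch^{-1/3}$, which proves (1). We also get
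\[
\sum_{z_j\le-M}|z_j||W_j(0)|^2\le CM^{-1/2},\qquad M\ge1 .
\]

\textbf{Step 2.} The family $Qw$ is admissible too. Let $\theta\in C_c^\infty(\R;[0,1])$ equal $1$ on $[-M,0]$. Step 1, applied to $Qw$, gives
\[
\ip{E_0Qw_0}{Qw_0}\ge-CM^{-1/2}-M\|\theta(Z)QW(0)\|^2 .
\]
So it suffices to show that $\theta(Z)QW(0)\to0$ for each fixed $\theta$.

By a partition of unity, we may assume that either $e\neq0$ on $\supp q$, or $K$ has a strict sign there. In the first case, $Q=E_0Q_1+O(h)$ with $Q_1$ bounded, so $\theta(Z)Q=O(h^{2/3})$. In the second case, reverse $s$ if necessary so that $K>0$ on $\supp q$. From now on we work only in $s>0$.

Choose a positive symbol that equals $2K$ near $\supp q$ and is constant outside a compact set. Its quantization $B$ satisfies $0<b_1\le B\le b_2$ for small $h$, and $QE'(0)=BQ+O(h)$. Moreover, $[Z,B]=O(h^{1/3})$. Writing $\theta(Z)$ as a Fourier integral, we get $[\theta(Z),B]=O(h^{1/3})$. So \eqref{eq:airy} shows that $Y=\theta(Z)QW$ satisfies
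\[
Y''+\mathcal A(s)Y=O_S(h^{1/3})\ \text{ in }L^2(0,S),\qquad \mathcal A(s)=Z1_{\supp\theta}(Z)+sB .
\]
The operators $\mathcal A(s)$ are self-adjoint, and bounded uniformly in $h$ for bounded $s$. There is $s_0\ge1$ such that $cs\le\mathcal A(s)\le Cs$ for $s\ge s_0$.

\textbf{Step 3.} Let $Y_0$ solve $Y_0''+\mathcal AY_0=0$ with the same Cauchy data as $Y$ at $0+$. The energy $\mathcal E=\|Y_0'\|^2+\ip{\mathcal AY_0}{Y_0}$ is nondecreasing, because $\mathcal E'=\ip{BY_0}{Y_0}$. By Gronwall's inequality on $[0,s_0]$, we have $\|Y(0)\|^2\le C\mathcal E(s_0)$.

For $S\ge s_0$, pair the equation with $Y_0$ times a cutoff that is supported in $(S,4S)$ and equals $1$ on $[2S,3S]$. This gives
\[
S\,\mathcal E(s_0)\le\int_{2S}^{3S}\mathcal E\dd s\le CS\int_S^{4S}\|Y_0\|^2\dd s .
\]
Divide by $S$ and sum over $S=4^is_0$, $0\le i<n$. We obtain
\[
n\|Y(0)\|^2\le C\int_0^{4^ns_0}\|Y_0\|^2\dd s,
\]
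with $C$ independent of $n$ and $h$. For fixed $n$, Gronwall's inequality gives $Y_0-Y=O(h^{1/3})$ on this interval. The integral of $\|Y\|^2$ over it is at most $C\int\|w\|^2\dd t\le C$. Hence $\limsup_{h\to0}\|Y(0)\|^2\le C/n$ for every $n$, which proves (2). \qed

\section{Proof of Theorem \ref{thm:rough}}\label{app:rough}
We use coordinates $(x,y,z)\in\R\times\R\times\R^{d-2}$. Put $a_-=1/\rho_b$ and $a_+=1$. Let $\epsilon$ be a small number with the sign of $a_--a_+$, and let $a(x,y)=a_\pm$ for $\pm(x-\epsilon\cos2y)>0$.

\textbf{Step 1: a surface wave.} Consider $-a^{-1}\nabla\cdot a\nabla$ on the cell $\R\times(-\pi/2,\pi/2)$, with the condition $w(x,y+\pi)=-w(x,y)$. It preserves parity in $y$, and its essential spectrum is $[1,\infty)$. For $w=\exp(-\beta|x|)\cos y$,
\[
\int a(|\nabla w|^2-w^2)=-\frac\pi2(a_--a_+)\epsilon+O(\beta),\qquad\int aw^2\asymp\beta^{-1}.
\]
Take $\beta$ to be a small multiple of $|\epsilon|$. We obtain a real normalized eigenfunction $u$, even in $y$, whose eigenvalue satisfies $c\le\lambda\le1-c\epsilon^2$.

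For each $x$, the function $a(x,\cdot)$ is nonincreasing on $(0,\pi/2)$. It is thus a positive combination of indicators of intervals $(0,l)$ with $l\le\pi/2$. On such an interval, $\int|w'|^2\ge\int|w|^2$ whenever $w(0)=0$. Hence $\int a|\nabla w|^2\ge\int aw^2$ for odd $w$. The form
\[
\mathfrak q(w,\phi)=\int a(\nabla w\cdot\nabla\phi-\lambda w\phi)
\]
therefore satisfies $\mathfrak q(w,w)\ge c\epsilon^2\|w\|_{H^1}^2$ on odd functions. So there is an odd $u_1$, with $\|u_1\|_{H^1}\le C\epsilon^{-2}$, such that
\[
\mathfrak q(u_1,\phi)=-\int a(u\partial_y\phi-\phi\partial_yu)
\]
for odd $\phi$. For even $\phi$ both sides vanish. Extended to $\R^2$, the functions $u$ and $u_1$ satisfy their equations against all compactly supported $\phi\in H^1(\R^2)$.

\textbf{Step 2: localization.} For any smooth cutoff $b$,
\begin{equation}\label{eq:cut}
\mathfrak q(bw,\phi)=\mathfrak q(w,b\phi)+\int a\nabla b\cdot(w\nabla\phi-\phi\nabla w).
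\end{equation}
Let $\theta\in C_c^\infty(-1,1)$ equal $1$ on $[-1/2,1/2]$. Suppose that $L\epsilon^2$ is large, and put $b=\theta(y/L)$. Then \eqref{eq:cut} gives, on $\R^2$,
\[
\mathfrak q(bu+b'u_1,\phi)=\int ab''(u_1\partial_y\phi-\phi\partial_yu_1-u\phi).
\]
Now put $\Psi=\theta(x/L)\theta(|z|/L)(bu+b'u_1)$ on $\R^d$.

For $|x|\ge1$, the Fourier modes of $u$ and $u_1$ in $y$ have the form $(c_1+c_2|x|)\exp(-\gamma|x|)$, with $\gamma\ge c|\epsilon|\ge cL^{-1/2}$. So the cutoff in $x$ causes an error $O(L^{-\infty})$. Since $a$, $u$ and $u_1$ do not depend on $z$, integration by parts in \eqref{eq:cut} shows that the cutoff in $z$ causes a relative error $O(L^{-2})$. Also $\|\Psi\|_{L^2}^2\asymp L^{d-1}$. Altogether,
\begin{equation}\label{eq:quasi}
|\mathfrak q(\Psi,\phi)|\le C(L\epsilon)^{-2}\|\Psi\|_{L^2}\|\phi\|_{H^1(|x|,|y|,|z|<L)} .
\end{equation}

\textbf{Step 3: the domain.} For large $j$, let $y_j=2^{-j}$ and $\ell_j=2^{-j-4}$. Choose $k_j$ with $k_j^{1-2\alpha}\ell_j^2\ge j$, and put $|\epsilon_j|=k_j^{-\alpha}$ and $L_j=k_j\ell_j$. Then $L_j\epsilon_j^2\ge j$ and $(L_j\epsilon_j)^{-2}\le1/(jk_j)$.

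Start from a smooth bounded domain that coincides with $\{x<0\}$ near the origin. Replace this flat part of its boundary by the graph
\[
x=\sum_j\epsilon_jk_j^{-1}\cos\big(2k_j(y-y_j)\big)\,
\theta\Big(\frac{y-y_j}{2\ell_j}\Big)\theta\Big(\frac{|z|}{2\ell_j}\Big).
\]
The terms have disjoint supports. The $j$-th term has gradient $O(k_j^{-\alpha})$ and Hessian $O(k_j^{1-\alpha})$. So the resulting domain $\Omega$ is $C^{1,\alpha}$, and it is smooth away from the origin.

Let $\Psi_j(x,y,z)=\Psi(k_jx,k_j(y-y_j),k_jz)$, where $\Psi$ is built with the parameters $\epsilon_j,L_j$. Let $\omega_j=k_j\sqrt{\lambda_j}\asymp k_j$ and $\phi_j=R(\omega_j)\Psi_j$. With $M(\omega)$ as in Section \ref{sec:proof}, a local energy estimate gives
\[
\|\phi_j\|_{L^2}+k_j^{-1}\|\nabla\phi_j\|_{L^2}\le Ck_j^{-1}(1+M(\omega_j))\|\Psi_j\|_\kappa
\]
on a fixed neighborhood of the origin. Rescaling \eqref{eq:quasi}, we conclude that
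\[
\|\Psi_j\|_\kappa^2=\int\rho^{-1}\big(\nabla\Psi_j\cdot\nabla\phi_j-\omega_j^2\Psi_j\phi_j\big)
\le\frac Cj\,(1+M(\omega_j))\|\Psi_j\|_\kappa^2 .
\]
Hence $M(\omega_j)\to\infty$. \qed

\end{document}
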